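\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\oG}{\overline{G}}

\title{Near-linear blowups and induced monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex ordered graph with no induced monotone path on $2k$ vertices. By results of Brada\v{c}, Liu, Wu and Xu and of Hu, Lyu and Yang, positive $K_r$-density in $\oG$ forces a biclique of size $\Omega(n/\log n)$ in $\oG$ exactly when $r>\floor{k^2/4}$. We show that the threshold for near-linear size is only linear in $k$, and we determine it for blowups of every clique $K_t$.
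\begin{itemize}
\item If $\oG$ has positive $K_{(t-1)(k-1)+1}$-density, then it contains a blowup of $K_t$ of size $ne^{-O(\sqrt{\log n})}$. No smaller clique guarantees more than $O(\log n)$. For $k\ge4$ the power $1/2$ of $\log n$ is optimal too, and it stays optimal for all clique orders up to $(t-1)\floor{k^2/4}$.
\item If $\oG$ has edge density at least $1-\frac{1}{(t-1)(k-1)}+\eps$, then it contains a blowup of $K_t$ of size $\Omega(n/\log n)$. Both the density and the size are optimal. The case $t=2$ gives the best constant in a theorem of Pach and Tomon for paths of every length.
\end{itemize}
We also determine the clique threshold for blowups of $K_t$ of size $\Omega(n/\log n)$, exactly for $k\le4$ and within a factor of $2$ in general.
\end{abstract}

\section{Introduction}
\subsection{Overview}
The \emph{$K_r$-density} $\varrho_r(G)$ of a graph $G$ is the proportion of its $r$-sets of vertices that are cliques. The \emph{blowup} $K_t[q]$ is the complete $t$-partite graph with parts of size $q$, and $K_2[q]$ is a \emph{biclique} of size $q$. Nikiforov~\cite{Nik} proved that positive $K_t$-density forces a copy of $K_t[\Omega(\log n)]$ in an $n$-vertex graph. This is sharp for random graphs, but structured graphs often contain far larger blowups. Brada\v{c}, Liu, Wu and Xu~\cite[Question~1]{BLWX} asked, for a given class of graphs and a given $t$, for the least $r$ such that positive $K_r$-density forces a blowup of $K_t$ of near-linear size.

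Their main result concerns \emph{ordered graphs}, that is, graphs with a linear order on the vertices. An \emph{induced monotone $P_\ell$} consists of vertices $v_1<\dots<v_\ell$ such that $v_iv_j$ is an edge precisely when $|i-j|=1$. We call an ordered graph \emph{$P_\ell$-free} if it has no induced monotone $P_\ell$. The $P_3$-free graphs are the comparability graphs of posets, ordered by a linear extension. For these, Fox, Pach and T\'oth~\cite{FPT} showed that positive edge density in the complement forces a biclique of size $\Omega(n/\log n)$ there. Motivated by intersection graphs of curves, Pach and Tomon~\cite{PT} reached the same conclusion for all sufficiently sparse $P_\ell$-free graphs.

For $P_{2k}$-free graphs, Brada\v{c}, Liu, Wu and Xu~\cite[Theorem~1.4]{BLWX} proved that the least clique order forcing such a biclique lies between $\floor{k^2/4}+1$ and $\binom k2+1$. Their upper bound goes through a Ramsey problem, which Hu, Lyu and Yang~\cite{HLY} recently solved. Together these papers give the following.

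\begin{theorem}[\cite{BLWX,HLY}]\label{thm:known}
Let $k\ge3$ and let $n$ be sufficiently large.
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is $c>0$ such that if $G$ is an $n$-vertex $P_{2k}$-free ordered graph with $\varrho_{\floor{k^2/4}+1}(\oG)\ge\eps$, then $\oG$ contains $K_2[cn/\log n]$.
\item For some $\eps,c>0$ depending only on $k$, there is an $n$-vertex $P_{2k-1}$-free ordered graph $G$ with $\varrho_{\floor{k^2/4}}(\oG)\ge\eps$ such that $\oG$ contains no $K_2[ne^{-c\sqrt{\log n/\log\log n}}]$.
\end{enumerate}
\end{theorem}

The obstruction in (ii) only rules out bicliques that are already of size $n^{1-o(1)}$. Theorem~\ref{thm:known} therefore leaves open how large a clique is needed for bicliques of size $n^{1-o(1)}$. It also does not treat blowups of $K_t$ for $t\ge3$, and it does not give the optimal edge density in the theorem of Pach and Tomon. We settle the first and third of these problems, for every $t$.

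\subsection{Our contributions}
\subsubsection{Blowups of near-linear size}
Our main result reduces the order of the clique from quadratic to linear in $k$, at the cost of a factor $n^{o(1)}$ in the size of the blowup.

\begin{theorem}\label{thm:main}
Let $k,t\ge2$ and $r=(t-1)(k-1)+1$.
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is $C>0$ such that the following holds for large $n$. If $G$ is an $n$-vertex $P_{2k}$-free ordered graph with $\varrho_r(\oG)\ge\eps$, then $\oG$ contains $K_t[ne^{-C\sqrt{\log n}}]$.
\item There are $n$-vertex $P_{2k-1}$-free ordered graphs $G$ with $\varrho_{r-1}(\oG)=\Omega(1)$ in whose complement every blowup of $K_t$ has size $O(\log n)$.
\end{enumerate}
\end{theorem}

If near-linear is read as $n^{1-o(1)}$, this answers the question of~\cite{BLWX} for complements of $P_\ell$-free ordered graphs, for all $\ell\ge3$ and $t\ge2$. For bicliques the answer is $r=\ceil{\ell/2}$. Part (i) also shows that the construction in Theorem~\ref{thm:known}(ii) is optimal up to the factor $\sqrt{\log\log n}$ in the exponent.

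The proof has two ingredients. The first is a multipartite dependent random choice lemma, whose loss is $e^{O(\sqrt{\log n})}$ for any fixed number of parts. The second is a greedy procedure that grows many induced paths at once, so that paths of equal length yield sets with no edges between them.

\subsubsection{Blowups of size $n/\log n$}
Let $b_{k,t,r}(n,\eps)$ be the largest $q$ such that $\oG$ contains $K_t[q]$ whenever $G$ is an $n$-vertex $P_{2k}$-free ordered graph with $\varrho_r(\oG)\ge\eps$. Let $g(k,t)$ be the least $r$ such that $b_{k,t,r}(n,\eps)=\Omega(n/\log n)$ for each fixed $\eps\in(0,1)$. Theorem~\ref{thm:known} says that $g(k,2)=\floor{k^2/4}+1$.

\begin{theorem}\label{thm:g}
For all $k,t\ge2$,
\[
(t-1)\Big\lfloor\frac{k^2}{4}\Big\rfloor+1\ \le\ g(k,t)\ \le\ (t-1)\left(\binom{k-1}{2}+1\right)+1.
\]
In particular, $g(2,t)=t$, $g(3,t)=2t-1$ and $g(4,t)=4t-3$.
\end{theorem}

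The case $k=2$ extends, apart from the explicit constant, the theorem of~\cite{BLWX} on blowups in incomparability graphs to complements of all $P_4$-free ordered graphs. The results so far give three regimes.

\begin{cor}\label{cor:regimes}
Fix $k,t\ge2$, $r\ge t$ and a sufficiently small $\eps>0$. As $n\to\infty$,
\[
b_{k,t,r}(n,\eps)=
\begin{cases}
\Theta(\log n)&\text{if } r\le(t-1)(k-1),\\[2pt]
n\exp\big(-(\log n)^{1/2+o(1)}\big)&\text{if }(t-1)(k-1)<r\le(t-1)\floor{k^2/4},\\[2pt]
\Theta(n/\log n)&\text{if } r\ge g(k,t).
\end{cases}
\]
If $t=2$ or $k\le4$, these cases cover every $r\ge t$.
\end{cor}

We have not determined $g(k,t)$ when $t\ge3$ and $k\ge5$; see Section~\ref{sec:conclusion}.

\subsubsection{Edge density}
Following~\cite{BLWX}, let $\beta(\ell)$ be the least number with the following property: for every $\eps>0$, if $G$ is $P_\ell$-free and $\oG$ has minimum degree at least $(\beta(\ell)+\eps)n$, then $\oG$ contains a biclique of size $\Omega(n/\log n)$. Pach and Tomon~\cite{PT} proved that $\beta(\ell)<1$, and determining $\beta(\ell)$ is stated as an open problem in~\cite{BLWX}. The value was known for $\ell\le6$. In general, Theorem~\ref{thm:known} with supersaturation and a construction in~\cite{BLWX} give
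\[
1-\frac1{k-1}\le\beta(2k-1)\le\beta(2k)\le1-\frac{1}{\floor{k^2/4}}.
\]
We show that the lower bound is the truth, and more generally we find the threshold for every $t$.

\begin{theorem}\label{thm:edge}
For all $k,t\ge2$ and $\eps>0$ there is $c>0$ such that the following holds for large $n$. If $G$ is an $n$-vertex $P_{2k}$-free ordered graph with
\[
\varrho_2(\oG)\ge1-\frac{1}{(t-1)(k-1)}+\eps,
\]
then $\oG$ contains $K_t[cn/\log n]$. The constant $1-\frac1{(t-1)(k-1)}$ cannot be lowered, even for $P_{2k-1}$-free graphs and under a minimum degree condition. In particular,
\[
\beta(\ell)=1-\frac{1}{\ceil{\ell/2}-1}\qquad\text{for every }\ell\ge3.
\]
\end{theorem}

For comparability graphs, this strengthens a conjecture of Tomon~\cite{Tom} and was proved in~\cite{BLWX}. Note that for large $k$ the theorem cannot be deduced from a clique density statement by supersaturation: its hypothesis only guarantees cliques of order $(t-1)(k-1)+1$, far below $g(k,t)$.

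\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:tools} collects tools and treats sparse graphs. Theorem~\ref{thm:main}(i) is proved in Section~\ref{sec:main}. Section~\ref{sec:log} contains the upper bounds on the thresholds in Theorems~\ref{thm:g} and~\ref{thm:edge}. The constructions and the proof of Corollary~\ref{cor:regimes} are in Section~\ref{sec:constructions}, and open problems are in Section~\ref{sec:conclusion}.

\section{Tools and some auxiliary results}\label{sec:tools}
Logarithms are natural unless a base is shown, and inessential rounding is ignored. We write $X<Y$ if every vertex of $X$ precedes every vertex of $Y$. Disjoint sets are \emph{anticomplete} if no edge of $G$ joins them. Thus a copy of $K_t[q]$ in $\oG$ is a family of $t$ pairwise anticomplete sets of size $q$. A path is \emph{increasing} if it visits its vertices in increasing order; it need not be induced. We often use that $\varrho_s(G)\ge\varrho_r(G)$ for $s\le r$.

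Let $d(X,Y)=e(X,Y)/(|X||Y|)$. The pair $(X,Y)$ is \emph{$\xi$-regular} if $|d(X',Y')-d(X,Y)|\le\xi$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\xi|X|$ and $|Y'|\ge\xi|Y|$. We use three standard facts; see~\cite{KS}.
\begin{itemize}
\item \emph{Regularity lemma.} For every $\xi>0$, every large $n$-vertex graph has disjoint vertex sets $V_1,\dots,V_K$ of equal size, with $1/\xi\le K\le K_0(\xi)$, that cover at least $(1-\xi)n$ vertices and form at most $\xi K^2$ pairs that are not $\xi$-regular.
\item \emph{Slicing.} Subsets of relative size at least $\sigma>\xi$ in a $\xi$-regular pair form a $\max\{\xi/\sigma,2\xi\}$-regular pair, whose density is within $\xi$ of the original one.
\item \emph{Counting.} If $V_1,\dots,V_m$ are pairwise $\xi$-regular with densities at least $\delta>0$, and $\xi$ is small in terms of $m$ and $\delta$, then at least $\frac12\delta^{\binom m2}\prod_i|V_i|$ cliques have one vertex in each $V_i$.
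\end{itemize}

We also \emph{sort} sets, as in~\cite{BLWX}. Given $m$ disjoint sets of size $N$ in an ordered graph, scan from the left until one of them has supplied $\floor{N/m}$ vertices. Keep those vertices, discard the rest of that set and all other scanned vertices, and repeat. This gives subsets $A_1<\dots<A_m$ of size $\floor{N/m}$, one from each of the given sets. Regularity and sorting yield the next lemma.

\begin{lemma}[{\cite[Lemma~2.3]{BLWX}}]\label{lem:reduced}
For $m\ge2$ and $\eps>0$ there is $\eta>0$ such that for every $\xi>0$ there is $\gamma>0$ with the following property. If $G$ is a large $n$-vertex ordered graph with $\varrho_m(\oG)\ge\eps$, then there are sets $A_1<\dots<A_m$ of size at least $\gamma n$ that are pairwise $\xi$-regular with density at most $1-\eta$ in $G$.
\end{lemma}

\begin{theorem}[Nikiforov~\cite{Nik}]\label{thm:nik}
For $m\ge2$ and $\eta>0$ there is $c>0$ such that every large $N$-vertex graph with $K_m$-density at least $\eta$ contains $K_m[\floor{c\log N}]$.
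\end{theorem}

\begin{theorem}[Fox--Pham~\cite{FP}]\label{thm:fp}
Let $t\ge2$ and $N\ge(100t)^5$. Every poset on $N$ elements has disjoint subsets $A_1,\dots,A_t$ such that one of the following holds.
\begin{itemize}
\item Each has size at least $10^{-4}t^{-5}N$, and $A_1\succ\dots\succ A_t$.
\item Each has size at least $N/(40t^2\log N)$, and elements of different sets are incomparable.
\end{itemize}
\end{theorem}

We first extend the theorem of Pach and Tomon to blowups of $K_t$. The path is built as in~\cite{PT}, with Theorem~\ref{thm:fp} in place of their reachability lemma.

\begin{lemma}\label{lem:sparse}
For $k,t\ge2$ there is $\alpha=\alpha(k,t)\in(0,1)$ such that if $G$ is a large $N$-vertex $P_{2k}$-free ordered graph with at most $\alpha N^2$ edges, then $\oG$ contains $K_t[\alpha N/\log N]$.
\end{lemma}
\begin{proof}
Put $\gamma=10^{-4}t^{-5}$ and $\alpha=(\gamma/2)^{2k}/(80t^2)$, and suppose that $\oG$ has no such blowup. The set $W$ of vertices of degree at most $4\alpha N$ has size at least $N/2$. For $v\in W$ and $X\subseteq W$, let $R(v,X)$ be the set of vertices reached from $v$ by a nontrivial increasing path all of whose vertices after $v$ lie in $X$.

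Reachability within $X$ is a partial order on $X$ in which incomparable vertices are nonadjacent. If $|X|\ge40t^2\alpha N$, the second outcome of Theorem~\ref{thm:fp} would give the forbidden blowup. Hence
\begin{equation}\label{eq:reach}
|X|\ge40t^2\alpha N\quad\Longrightarrow\quad |R(u,X)|\ge\gamma|X|\ \text{ for some }u\in X.
\end{equation}

For $j=1,\dots,2k$ we find an induced monotone path $v_1<\dots<v_j$ in $W$ and a set $X_j\subseteq W$ containing no neighbor of $v_1,\dots,v_{j-1}$, such that $|R(v_j,X_j)|\ge(\gamma/2)^jN$. For $j=1$, take $X_1=W$ and use~\eqref{eq:reach}.

Given these for some $j<2k$, let $Y=R(v_j,X_j)\setminus N_G(v_j)$. Then $|Y|\ge\frac12(\gamma/2)^jN\ge40t^2\alpha N$, so some $u\in Y$ has $|R(u,Y)|\ge(\gamma/2)^{j+1}N$. Take an increasing path from $v_j$ to $u$ through $X_j$, and let $v_{j+1}$ be the last neighbor of $v_j$ on it. Since $v_{j+1}\in X_j$, it extends the induced path. With $X_{j+1}=X_j\setminus N_G(v_j)$ we have $R(u,Y)\subseteq R(v_{j+1},X_{j+1})$, which completes the step. The case $j=2k$ contradicts $P_{2k}$-freeness.
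\end{proof}

From now on $\alpha=\alpha(k,t)$ is this constant.

\begin{lemma}\label{lem:split}
For $k,t,s\ge2$ and $\zeta>0$ there is $\gamma\in(0,1)$ such that every large $N$-vertex $P_{2k}$-free ordered graph $G$ satisfies one of the following.
\begin{itemize}
\item $\oG$ contains $K_t[\gamma N/\log N]$.
\item There are sets $C_1<\dots<C_s$ of size at least $\gamma N$ that are pairwise $\zeta$-regular with density at least $\alpha/4$ in $G$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s'=\ceil{1/\alpha}$, and apply the regularity lemma with a parameter that is small in terms of $s$, $\alpha$ and $\zeta$. By the theorems of Tur\'an and Ramsey, there are either $s$ pairwise regular parts with all densities at least $\alpha/2$, or $s'$ parts with all densities below $\alpha/2$. In the first case, sorting and slicing give $C_1,\dots,C_s$. In the second, the union $U$ of the $s'$ parts has linear size and spans at most $(\frac1{2s'}+\frac\alpha4)|U|^2\le\alpha|U|^2$ edges, so Lemma~\ref{lem:sparse} applies to $G[U]$.
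\end{proof}

\section{Finding near-linear blowups}\label{sec:main}
\subsection{A multipartite dependent random choice lemma}
Dependent random choice passes to the common neighborhood of a small random set; see the survey~\cite{FS}. Sudakov~\cite{Sud} used it with a set of about $\sqrt{\log n}$ vertices for the Ramsey--Tur\'an problem for $K_4$, and a hypergraph version was used for larger cliques in~\cite{BHS}. Here we treat all parts at once, by taking common neighborhoods of the classes of a single copy of $K_m[s]$. What makes this efficient is that the density of such copies is $e^{-O(s^2)}$ for every fixed $m$. Estimates of this type were studied by Shapira and Yuster~\cite{SY}; we derive the one we need from Theorem~\ref{thm:nik}.

\begin{lemma}\label{lem:drc}
For $m\ge2$, $d\ge1$ and $\eta>0$ there is $C>0$ such that the following holds for large $n$. Let $\Gamma$ be an $m$-partite graph with parts $V_1,\dots,V_m$, at most $n$ vertices, and at least $\eta n^m$ copies of $K_m$. Then there are sets $U_i\subseteq V_i$ such that, for each $i$, every set $Q\subseteq\bigcup_{j\ne i}U_j$ with $0\le|Q|\le d$ has at least $ne^{-C\sqrt{\log n}}$ common neighbors in $U_i$.
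\end{lemma}
\begin{proof}
Add isolated vertices to $V_1$ so that $\Gamma$ has exactly $n$ vertices; they will not lie in $U_1$. Let $s=\ceil{\sqrt{\log n}}$. Let $\mathcal T$ be the family of tuples $T=(T_1,\dots,T_m)$ in which $T_i$ is an $s$-subset of $V_i$ and $T_i$ is completely joined to $T_j$ for all $i\ne j$.

\begin{claim}
$|\mathcal T|\ge e^{-C_1s^2}n^{ms}$ for some $C_1=C_1(m,\eta)$.
\end{claim}
\begin{poc}
Let $c$ be given by Theorem~\ref{thm:nik} for density $\eta/2$, and put $N=\ceil{e^{s/c}}\le n$. For a uniformly random set $S$ of $N$ vertices, the expectation of $\varrho_m(\Gamma[S])$ is $\varrho_m(\Gamma)\ge\eta$. So with probability at least $\eta/2$ we have $\varrho_m(\Gamma[S])\ge\eta/2$, and then $\Gamma[S]$ contains $K_m[s]$. No part of $\Gamma$ meets two classes of this copy. As there are $m$ parts and $m$ classes, the copy is a member of $\mathcal T$. A fixed member of $\mathcal T$ lies in $S$ with probability at most $(N/n)^{ms}$. Thus $|\mathcal T|\ge\frac\eta2(n/N)^{ms}$, and $\log N=O(s)$ gives the claim.
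\end{poc}

Put $\theta=e^{-(C_1+d+1)s}$. For $T\in\mathcal T$, let $U_i(T)$ be the set of common neighbors of $\bigcup_{j\ne i}T_j$ in $V_i$. Call $T$ \emph{bad} if, for some $i$, some $Q\subseteq\bigcup_{j\ne i}U_j(T)$ with $|Q|\le d$ has fewer than $\theta n$ common neighbors in $U_i(T)$.

To count the bad tuples, first choose $i$, $Q$ and $(T_j)_{j\ne i}$, in at most $m\cdot2n^d\cdot n^{(m-1)s}$ ways. These choices determine $U_i(T)$, and hence the set $Z$ of common neighbors of $Q$ in $U_i(T)$, which must have size less than $\theta n$. Now $T_i\subseteq U_i(T)$ because $T\in\mathcal T$. Also $T_i$ is completely joined to $Q$, by the definition of $U_j(T)$ for $j\ne i$. So $T_i\subseteq Z$, leaving at most $(\theta n)^s$ choices for $T_i$. Since $e^{s^2}\ge n$, the number of bad tuples is at most
\[
2mn^d\theta^sn^{ms}\le2mn^de^{-(d+1)s^2}|\mathcal T|\le\frac{2m}{n}|\mathcal T|<|\mathcal T|.
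\]
Take $U_i=U_i(T)$ for a tuple $T$ that is not bad, and $C=2(C_1+d+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
Let $\eta$ be given by Lemma~\ref{lem:reduced} for $r$ and $\eps$. Choose $\zeta$ small in terms of $\eta,k,t$, let $\gamma$ be given by Lemma~\ref{lem:split} for $\zeta$ and $s=k+1$, and choose $\xi$ small in terms of $\zeta$ and $\gamma$.

Lemma~\ref{lem:reduced} gives sets $A_1<\dots<A_r$ of size $\Omega(n)$ that are pairwise $\xi$-regular with density at most $1-\eta$. Apply Lemma~\ref{lem:split} to each $G[A_i]$. Its first outcome gives $K_t[\Omega(n/\log n)]$ in $\oG$, which is more than we need. So we may assume that each $A_i$ contains sets $C_{i,1}<\dots<C_{i,k+1}$ of size at least $\gamma|A_i|$ that are pairwise $\zeta$-regular with density at least $\alpha/4$.

Define an $r(k+1)$-partite graph $\Gamma$ whose parts are the sets $C_{i,a}$. Between two parts in the same $A_i$, take the edges of $G$. Between parts in different sets $A_i$, take the edges of $\oG$. By slicing, all pairs of parts are $\zeta$-regular in $\Gamma$ with density at least $\min\{\alpha/4,\eta/2\}$. So $\Gamma$ has $\Omega(n^{r(k+1)})$ copies of $K_{r(k+1)}$. Apply Lemma~\ref{lem:drc} with $d=2r$ to obtain sets $U_{i,a}\subseteq C_{i,a}$ and a constant $C$. Write $q=ne^{-C\sqrt{\log n}}$ and $U_i=\bigcup_aU_{i,a}$.

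A \emph{broom of height $h$} is a pair $(P,X)$ with the following properties: $P$ is an induced monotone path on $2h-1$ vertices, $X>P$, $|X|\ge q$, and every vertex of $X$ is adjacent in $G$ to the last vertex of $P$ and to no other vertex of $P$. Since $G$ is $P_{2k}$-free, every broom has height at most $k-1$.

\begin{claim}
There are brooms $(P^i,X_i)$ of heights $h_i$, for $i\in[r]$, such that
\begin{enumerate}[(a)]
\item $P^i\subseteq U_1\cup\dots\cup U_i$, $X_i\subseteq U_i$ and $|P^1\cup\dots\cup P^i|\le2i$;
\item if $j<i$ and $h_j\ge h_i$, then $X_j$ and $X_i$ are anticomplete.
\end{enumerate}
\end{claim}
\begin{poc}
Suppose that the first $i-1$ brooms have been found, and let $Q=\bigcup_{j<i}P^j$. For $a\in[k+1]$, let $W_a$ be the set of vertices of $U_{i,a}$ with no $G$-neighbor in $Q$. These are the common $\Gamma$-neighbors of $Q$ in $U_{i,a}$, so $|W_a|\ge q$.

Let $\lambda(a)$ be the largest $h_j$ with $j<i$ such that $G$ has an edge between $X_j$ and $W_a$. Put $\lambda(a)=0$ if there is no such $j$. As $\lambda(a)\in\{0,\dots,k-1\}$, there are $a<b$ with $\lambda(a)=\lambda(b)=:\lambda$.

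If $\lambda=0$, let $P^i$ consist of any one vertex $y\in W_a$. Otherwise, choose $j<i$ with $h_j=\lambda$ and an edge $xy$ of $G$ with $x\in X_j$ and $y\in W_a$, and let $P^i$ be $P^j$ followed by $x$ and $y$. This path is induced and monotone, because $(P^j,X_j)$ is a broom and $y$ has no neighbor in $P^j\subseteq Q$. In both cases $P^i$ has $2\lambda+1$ vertices, and $|Q\cup P^i|\le2i$.

Let $X_i$ be the set of common $\Gamma$-neighbors of $Q\cup P^i$ in $U_{i,b}$. Then $|X_i|\ge q$ by Lemma~\ref{lem:drc}, and $X_i>y$ since $a<b$. The only vertex of $Q\cup P^i$ in $A_i$ is $y$. Hence, in $G$, each vertex of $X_i$ is adjacent to $y$ and to no other vertex of $Q\cup P^i$. So $(P^i,X_i)$ is a broom of height $h_i=\lambda+1$, and $X_i\subseteq W_b$. Since $\lambda(b)=\lambda$, the set $W_b$ is anticomplete to every earlier $X_j$ with $h_j\ge\lambda+1$. This proves (b).
\end{poc}

There are $r>(t-1)(k-1)$ brooms and at most $k-1$ heights, so $t$ of the brooms have the same height. By (b), their sets $X_i$ give a copy of $K_t[q]$ in $\oG$. \qed

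\section{Finding blowups of size $n/\log n$}\label{sec:log}
\subsection{An embedding result}
Theorems~\ref{thm:g} and~\ref{thm:edge} both rest on the following development of the embedding argument in~\cite[Theorem~3.2]{BLWX}. It differs from that argument in two ways. We record the actual densities, where~\cite{BLWX} records two colors. We also allow some pairs of sets to be anticomplete, which is unavoidable when $t\ge3$.

\begin{defn}\label{def:safe}
Fix $k,t\ge2$ and $\eta\in(0,1)$, and put $\delta=\min\{\alpha,\eta\}/20$. Let $A_1<\dots<A_m$ be vertex sets, and write $d_{uv}=d(A_u,A_v)$. A pair $uv$ of indices is \emph{heavy} if $d_{uv}\ge\delta$, and \emph{light} otherwise. An increasing path on $[m]$ is \emph{safe} if its light edges can be listed so that
\[
d_{uw}+d_{vw}\le1-\eta/2
\]
whenever $uv$ is in the list and $w\notin\{u,v\}$ is an endpoint of a later edge in the list.
\end{defn}

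Subpaths of safe paths are safe.

\begin{prop}\label{prop:embed}
For $k,t,m\ge2$ and $\eta\in(0,1)$ there are $\xi,c>0$ such that the following holds for large $N$. Let $G$ be a $P_{2k}$-free ordered graph whose complement contains no $K_t[cN/\log N]$. Let $A_1<\dots<A_m$ be sets of size at least $N$ that are pairwise $\xi$-regular with density at most $1-\eta$. Then there is a graph $F$ on $[m]$ such that
\begin{enumerate}[(i)]
\item every heavy pair is an edge of $F$;
\item $F$ has no independent set of size $t$;
\item $F$ has no safe increasing path on $k$ vertices.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\zeta=(\delta/4)^{2k}/(4k)$, and let $\gamma$ be given by Lemma~\ref{lem:split} for $\zeta$ and $s=2$. Set
\[
\sigma=\zeta\gamma,\qquad \xi=\sigma^{m+1}/2,\qquad c=\gamma\sigma^m.
\]
Start with $B_i=A_i$ and with $F$ complete. As long as some edge $uv$ of $F$ admits anticomplete sets $X\subseteq B_u$ and $Y\subseteq B_v$ with $|X|\ge\sigma|B_u|$ and $|Y|\ge\sigma|B_v|$, replace $B_u,B_v$ by $X,Y$ and delete $uv$ from $F$. Each $B_i$ is replaced fewer than $m$ times, so at the end $|B_i|\ge\sigma^m|A_i|$. Every non-edge $uv$ of $F$ has $B_u$ anticomplete to $B_v$. This gives (ii), and it gives (i) by regularity.

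Suppose that (iii) fails, and relabel so that the safe path is $1,2,\dots,k$. By the choice of $c$, Lemma~\ref{lem:split} gives sets $C_{2j-1}<C_{2j}$ in $B_j$, for each $j\in[k]$, that have size at least $\gamma|B_j|$ and form a $\zeta$-regular pair of density at least $\alpha/4$. By slicing, two of these sets lying in different sets $B_u$ and $B_v$ form a $\zeta$-regular pair with density within $\zeta$ of $d_{uv}$.

Let $\Gamma$ be the $2k$-partite graph that agrees with $G$ between $C_a$ and $C_b$ if $|a-b|=1$, and with $\oG$ if $|a-b|>1$. Let $p_{ab}$ be its density between $C_a$ and $C_b$. A copy of $K_{2k}$ in $\Gamma$ is an induced monotone $P_{2k}$ in $G$, so it suffices to find one.

Call $\{2j,2j+1\}$ a \emph{weak pair} if $\{j,j+1\}$ is light. The weak pairs are disjoint. List them in the order given by Definition~\ref{def:safe}.

\begin{claim}
The following hold.
\begin{enumerate}[(a)]
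\item If $\{a,b\}$ is not weak, then $p_{ab}\ge\delta/2$.
\item If $\{a,b\}$ is weak, then $\Gamma$ has an edge between any subsets of $C_a$ and $C_b$ of relative size at least $\zeta$.
\item If $\{a,b\}$ is weak and $e$ belongs to a later weak pair, then $p_{ae}+p_{be}\ge1+\delta$.
\end{enumerate}
\end{claim}
\begin{poc}
In (a), the density is at least $\alpha/4$ if the two sets lie in the same $B_j$. It is at least $\delta-\zeta$ for the other consecutive pairs that are not weak, and at least $\eta-\zeta$ for non-consecutive pairs. Part (b) holds because $\sigma=\zeta\gamma$ and the corresponding edge of $F$ was not deleted.

For (c), write $\{a,b\}=\{2j,2j+1\}$. If $e\in\{2j-1,2j+2\}$, then one of the two densities is at least $\alpha/4\ge5\delta$ and the other is at least $1-\delta-\zeta$. Otherwise $C_e\subseteq B_w$ for some $w\notin\{j,j+1\}$ that is an endpoint of a later light edge, and $e$ is consecutive to neither $a$ nor $b$. Safety then gives $p_{ae}+p_{be}\ge2-(1-\eta/2)-2\zeta\ge1+\delta$.
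\end{poc}

We now choose vertices $x_a\in C_a$ in at most $2k$ steps. The indices in no weak pair are treated first, one per step. The weak pairs follow in their order, one pair per step. For an untreated index $e$, let $Y_e$ be the set of vertices in $C_e$ that are $\Gamma$-adjacent to all vertices chosen so far. We maintain that $|Y_e|\ge(\delta/4)^h|C_e|$ after $h$ steps. In particular, $|Y_e|\ge4k\zeta|C_e|$ throughout.

Call $x\in Y_a$ \emph{typical} if it has at least $(p_{ae}-\zeta)|Y_e|$ $\Gamma$-neighbors in $Y_e$ for every untreated $e\ne a$. By regularity, at most $2k\zeta|C_a|$ vertices of $Y_a$ are not typical, so at least $\zeta|C_a|$ are typical.

When treating a single index $a$, take any typical $x_a$. By (a), each remaining $Y_e$ keeps a proportion at least $\delta/2-\zeta\ge\delta/4$ of its vertices. When treating a weak pair $\{a,b\}$, use (b) to take typical vertices $x_a$ and $x_b$ that are adjacent in $\Gamma$. Every remaining index $e$ lies in a later weak pair. So by (c), $Y_e$ keeps a proportion at least $p_{ae}+p_{be}-2\zeta-1\ge\delta/4$ of its vertices. The procedure therefore ends with a copy of $K_{2k}$ in $\Gamma$, a contradiction.
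\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:g}}
Let $m=(t-1)\big(\binom{k-1}2+1\big)+1$, and let $G$ be $P_{2k}$-free with $\varrho_m(\oG)\ge\eps$. Take $\eta$ from Lemma~\ref{lem:reduced} and $\xi$ from Proposition~\ref{prop:embed}. Then Lemma~\ref{lem:reduced} supplies sets $A_1<\dots<A_m$ of linear size to which the proposition applies. So either $\oG$ contains $K_t[\Omega(n/\log n)]$, or we obtain a graph $F$ satisfying (i)--(iii). In the latter case we properly color $F$ with $\binom{k-1}2+1$ colors, which contradicts (ii). The coloring refines the layering in~\cite[Proposition~3.4]{BLWX}.

Let $\lambda(v)$ be the largest number of vertices on an increasing path of heavy pairs ending at $v$, and call it the \emph{level} of $v$. Every pair within a level is light. Let $\mu(v)$ be the largest number of vertices on an increasing path in $F$ that ends at $v$ and stays in the level of $v$. Adjacent vertices of $F$ have different labels $(\lambda,\mu)$.

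Take a path attaining $\mu(v)$, and precede it by a longest increasing heavy path ending at its first vertex. By (i), this gives an increasing path $P(v)$ in $F$ on $\lambda(v)+\mu(v)-1$ vertices. All its light edges lie in the level of $v$. Since $2\delta\le1-\eta/2$, it is safe with its light edges in any order. Hence $\lambda(v)+\mu(v)\le k$ by (iii).

Finally, the vertices with $\lambda+\mu=k$ form an independent set. Indeed, suppose that $u$ is such a vertex and $v>u$ is a neighbor of $u$ in $F$. Appending $v$ to $P(u)$ gives a path on $k$ vertices, which is clearly safe if $uv$ is heavy. If $uv$ is light, list it first. Every endpoint $w\ne u$ of another light edge lies in the level of $u$, so $d_{uw}+d_{vw}\le\delta+1-\eta\le1-\eta/2$. The path is again safe, contradicting (iii).

Use one color for this independent set and one for each of the $\binom{k-1}2$ labels with $\lambda+\mu\le k-1$. \qed

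\subsection{The upper bound in Theorem~\ref{thm:edge}}
Here we use the edge density to select sets among which every increasing path is safe. The next lemma combines the optimization of Motzkin and Straus~\cite{MS} with a local improvement argument in the spirit of Lov\'asz~\cite{Lov}.

\begin{lemma}\label{lem:weighted}
Let $M$ be a symmetric $K\times K$ matrix with entries in $[0,1]$, all diagonal entries equal to $1$, and average entry at most $\lambda$. For every $\eta\in(0,1)$ there is $S\subseteq[K]$ with $|S|\ge(1-\eta)/\lambda$ such that
\[
\sum_{j\in S\setminus\{i\}}M_{ij}\le1-\eta\qquad\text{for all }i\in S.
\]
\end{lemma}
\begin{proof}
Let $x$ minimize $x^{\mathsf T}Mx$ over all probability vectors. Let $\lambda_0\le\lambda$ be the minimum, and let $I$ be the support of $x$. The partial derivatives at $x$ agree on $I$, so $(Mx)_j=\lambda_0$ for every $j\in I$. Choose $S\subseteq I$ to maximize
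\[
(1-\eta)|S|-\sum_{i,j\in S,\ i<j}M_{ij}.
\]
Removing an element of $S$ does not increase this quantity, which gives the required inequalities. Adding an element does not increase it either, so $\sum_{j\in S}M_{ij}\ge1-\eta$ for $i\in I\setminus S$. The same holds for $i\in S$, since $M_{ii}=1$. Averaging with the weights $x_i$ gives
\[
1-\eta\le\sum_{i\in I}x_i\sum_{j\in S}M_{ij}=\sum_{j\in S}(Mx)_j=\lambda_0|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:edge}]
Let $h=(t-1)(k-1)$, so that $\varrho_2(G)\le\frac1h-\eps$. Put $m=h+1$ and $\eta=\eps/8$, and take $\xi$ from Proposition~\ref{prop:embed}. Apply the regularity lemma with a parameter $\xi'$ that is small in terms of $\xi$, $\eps$ and $m$, obtaining $V_1,\dots,V_K$. Set $M_{ij}=d(V_i,V_j)$ if $i\ne j$ and the pair is $\xi'$-regular, and $M_{ij}=1$ otherwise. The average entry of $M$ is at most
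\[
\frac{1/h-\eps}{(1-\xi')^2}+2\xi'+\frac1K\le\frac1h-\frac\eps2.
\]
Apply Lemma~\ref{lem:weighted} with $2\eta$ in place of $\eta$. Since $1-\eps/4>h(1/h-\eps/2)$, we obtain $m$ parts in which the entries from each part to the other $m-1$ sum to at most $1-2\eta$. In particular, all pairs among these parts are $\xi'$-regular.

Sorting and slicing give pairwise $\xi$-regular sets $A_1<\dots<A_m$ of linear size with
\[
d_{uv}\le1-\eta\qquad\text{and}\qquad d_{uw}+d_{vw}\le1-\eta
\]
for all distinct $u,v,w$. Thus every increasing path on $[m]$ is safe.

If $\oG$ contains no $K_t[cn/\log n]$, for a suitably small $c$, then Proposition~\ref{prop:embed} gives a graph $F$ on $[m]$ with no independent $t$-set and no increasing path on $k$ vertices. Color each vertex of $F$ by the number of vertices on a longest increasing path ending there. This is a proper coloring with at most $k-1$ colors, so $m\le(t-1)(k-1)$, a contradiction.
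\end{proof}

\section{Lower bound constructions}\label{sec:constructions}
All the examples are disjoint unions of graphs from earlier work.

\medskip
\noindent\textbf{Cliques joined at random.} This extends examples in~\cite{PT,BLWX}. Let $h=(t-1)(k-1)$, and fix $0<p\le1/(2h^2)$. Split $n$ vertices into $h$ cliques of equal size, and arrange these in $t-1$ groups of $k-1$ cliques. Join vertices in different cliques of the same group independently with probability $p$. Put no edges between groups, and order the vertices arbitrarily. An induced path lies in one group and has at most two vertices in each clique, so the resulting graph $G$ is $P_{2k-1}$-free.

With high probability, every vertex has at most $(1/h+2p)n$ neighbors and every two cliques have density at most $2p$ between them. Then $\oG$ has minimum degree at least $(1-1/h-3p)n$. Moreover, at least half of the transversals of the $h$ cliques are cliques of $\oG$, so $\varrho_h(\oG)=\Omega(1)$.

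Let $s=\ceil{3p^{-1}\log n}$. The expected number of anticomplete pairs of $s$-sets lying in two cliques of one group is at most $n^{2s}e^{-ps^2}=o(1)$. So with high probability there is no such pair. If $\oG$ contained $K_t[hs]$, each of its $t$ classes would have $s$ vertices in a single clique, and two of these $s$-sets would lie in the same group. They cannot be anticomplete, whether they lie in one clique or in two.

This proves Theorem~\ref{thm:main}(ii). As $p$ is arbitrarily small, it also proves the optimality of the constant in Theorem~\ref{thm:edge}. The formula for $\beta(\ell)$ follows by taking $t=2$ and $k=\ceil{\ell/2}$.

\medskip
\noindent\textbf{The geometric construction.} For $k\ge4$, let $G$ be the disjoint union of $t-1$ copies of the graph of~\cite{BLWX} in Theorem~\ref{thm:known}(ii), each on $n/(t-1)$ vertices. Then $G$ is $P_{2k-1}$-free, and $\oG$ has positive $K_{(t-1)\floor{k^2/4}}$-density. If $\oG$ contains $K_t[q]$, then each class has $q/(t-1)$ vertices in one copy, and two classes use the same copy. Hence
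\begin{equation}\label{eq:geom}
q\le n\exp\Big(-\Omega\big(\sqrt{\log n/\log\log n}\big)\Big).
\end{equation}
This proves the lower bound in Theorem~\ref{thm:g} for $k\ge4$. For $k\le3$ we have $\floor{k^2/4}=k-1$, and the lower bound follows from Theorem~\ref{thm:main}(ii).

\medskip
\noindent\textbf{Sparse posets.} Fox~\cite{Fox} constructed $n$-element posets in which each element is comparable with at most $\sqrt n$ others, while the incomparability graph has no biclique of size $28n/\log_2n$. The comparability graph, ordered by a linear extension, is $P_3$-free. Its complement has $K_r$-density $1-o(1)$ for every fixed $r$. So the size $n/\log n$ in Theorems~\ref{thm:g} and~\ref{thm:edge} is optimal up to a constant factor.

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
The first case follows from Theorem~\ref{thm:nik} and Theorem~\ref{thm:main}(ii). The second case occurs only for $k\ge4$, and follows from Theorem~\ref{thm:main}(i) and~\eqref{eq:geom}. The third follows from the definition of $g(k,t)$ and Fox's posets. Finally, $g(k,t)=(t-1)\floor{k^2/4}+1$ for $k\le4$ by Theorem~\ref{thm:g}, and for $t=2$ by Theorem~\ref{thm:known}.
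\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Two gaps remain in Corollary~\ref{cor:regimes}. The first is the location of the second transition when $t\ge3$ and $k\ge5$. We expect that disjoint unions are extremal, but we have not been able to prove it.

\begin{conjecture}
For all $k,t\ge2$, we have $g(k,t)=(t-1)\floor{k^2/4}+1$.
\end{conjecture}

The proof of Hu, Lyu and Yang for $t=2$ interleaves part of a longest heavy path with a whole level. This uses that the graph $F$ of Proposition~\ref{prop:embed} is complete. For $t\ge3$ the interleaved sequence need not be a path in $F$, so a further idea seems necessary.

The second gap is in the middle regime, where we know that
\[
\Omega\big(\sqrt{\log n/\log\log n}\big)\le\log\frac{n}{b_{k,t,r}(n,\eps)}\le O\big(\sqrt{\log n}\big).
\]
The same factor $\sqrt{\log\log n}$ separates the results of Sudakov~\cite{Sud} and of Fox, Loh and Zhao~\cite{FLZ} on the independence number at which the Ramsey--Tur\'an number of $K_4$ becomes subquadratic. Both problems set dependent random choice against a Bollob\'as--Erd\H{o}s type construction, and it would be interesting to close the gap in either.

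\end{document}
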